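\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\bv}[1]{\mathbf{#1}}
\newcommand{\A}{\bv{A}}
\newcommand{\At}{\tilde{\bv{A}}}
\newcommand{\X}{\bv{X}}
\newcommand{\I}{\bv{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\norm}[1]{\|#1\|}

\title{Online Row Sampling at Every Accuracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In online row sampling, the rows of an $n\times d$ matrix $\A$ arrive in sequence, and each must be dropped or given a permanent weight on arrival. Cohen, Musco and Pachocki showed that $\Oh(dL/\epsilon^2)$ rows give a spectral approximation with multiplicative error $\epsilon$ and additive error $\delta$, where $L=\log(1+\epsilon\norm{\A}_2^2/\delta)$. They proved this optimal when $\epsilon=\Omega(1/\sqrt d)$.

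We show that below this threshold the bound can be improved, and that the optimal number of rows over the whole range of $\epsilon$ is
\[
\Theta\left(\min\left\{\frac{d}{\epsilon^2},\ \frac{d^{3/2}}{\epsilon}\right\}\cdot L\right).
\]
Our algorithm is always correct on every prefix, meets the size bound with an exponential tail, and uses $\Oh(d^2)$ memory and expected time per row. It places a random point between two barrier matrices and keeps a row only when a maximal coupling forces that point to jump.

The gain requires both randomness and a stream fixed in advance. For every $d\ge2$, deterministic algorithms need $\Omega(dL/\epsilon^2)$ rows however small $\epsilon$ is, and so do algorithms facing an adaptive adversary.
\end{abstract}

\section{Introduction}

\subsection{Background}

Let $\A$ be an $n\times d$ matrix with rows $\bv a_1,\dots,\bv a_n$. We call $\At$ an \emph{$(\epsilon,\delta)$-approximation} of $\A$ if
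\[
(1-\epsilon)\A^T\A-\delta\I\preceq\At^T\At\preceq(1+\epsilon)\A^T\A+\delta\I .
\]
Such a matrix can replace $\A$ in regression and in spectral graph algorithms. In row sampling, $\At$ must consist of rescaled rows of $\A$, so that it inherits their sparsity and their meaning. When all of $\A$ is available, $\Oh(d/\epsilon^2)$ rows suffice even for $\delta=0$ \cite{BSS12}. By Carath\'eodory's theorem, $d(d+1)/2$ rows reproduce $\A^T\A$ exactly. The offline cost therefore stops growing once $\epsilon$ falls below about $1/\sqrt d$.

An \emph{online} algorithm chooses a weight $w_i\ge0$ for $\bv a_i$ before seeing $\bv a_{i+1}$. If $w_i>0$, the row is \emph{kept}, and $\sqrt{w_i}\,\bv a_i$ is appended to $\At$ for good. Here the cost keeps growing as $\epsilon\to0$, even for $d=1$. This paper determines how fast it grows. Unless we say otherwise, the stream is fixed independently of the algorithm's random choices.

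\subsection{Earlier Work on Online Row Sampling}

The model is due to Cohen, Musco and Pachocki \cite{CMP16}. Write $L=\log(1+\epsilon\norm{\A}_2^2/\delta)$. Their leverage score algorithm keeps $\Oh(dL\log d/\epsilon^2)$ rows (Theorem 2.3 there). Their algorithm \textsc{Online-BSS}, which builds on \cite{BSS12,LS15}, keeps $\Oh(dL/\epsilon^2)$ rows in expectation using $\Oh(d^2)$ memory (Theorem 4.1). They prove a matching lower bound under the hypothesis $\epsilon\ge c/\sqrt d$ (Theorem 5.1). The hypothesis enters because their proof applies the offline lower bound once at each scale.

These results have since been extended in several ways. Gohda and Kakimura \cite{GK19} treat purely multiplicative error and randomly ordered streams. Braverman et al.\ \cite{BDM20} derandomize \textsc{Online-BSS} at the cost of a logarithmic factor. Woodruff and Yasuda \cite{WY22} remove the dependence on the condition number for bounded integer matrices. Goranci et al.\ \cite{GKP26} show that online leverage score sampling withstands an adaptive adversary. The row count in all of these works is proportional to $1/\epsilon^2$.

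\subsection{Our Results}

Our main result (Theorem \ref{thm:main}) is an online algorithm that keeps
\[
\Oh\big(\min\{d/\epsilon^2,\ d^{3/2}/\epsilon\}\cdot L\big)
\]
rows. For $\epsilon<1/\sqrt d$ this improves on \cite{CMP16} by a factor of $1/(\epsilon\sqrt d)$. At $\epsilon=1/d$, for example, the count drops from $d^3L$ to $d^{5/2}L$. In any fixed dimension, the dependence on $1/\epsilon$ becomes linear. For $\epsilon\ge1/\sqrt d$ we recover the size of \textsc{Online-BSS}, with a tail bound as well as an expectation. Corollary \ref{cor:mult} gives the same improvement without additive error.

Theorem \ref{thm:lower} shows that the new bound is optimal up to an absolute constant, with no relation assumed between $\epsilon$ and $d$. Theorem \ref{thm:adaptive} shows that deterministic or adversarially robust algorithms cannot share in the improvement. Already for $d=2$, they need $\Omega(L/\epsilon^2)$ rows where we use $\Oh(L/\epsilon)$.

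The algorithm draws on several known ideas. Its barriers are those of \textsc{Online-BSS}, up to a shift. Starting a walk at a random point and moving it so as to preserve a density is a technique from online discrepancy \cite{LSS22,SV26,Ade26,AT26}. The closest of these works is that of Smirnov and Vershynin \cite{SV26}, who confine a walk with random signs to a fixed convex body by a Metropolis rule, and bound the rejections by Fisher information. Maximal couplings are used to limit switching in online learning \cite{KV05,SK21}, and Markov chains that follow a changing log-concave density are studied in \cite{NR17}. A rate of a similar shape, $(\sqrt k/\epsilon)\log N$, is known for randomized tracking of a count $N$ over $k$ sites \cite{HYZ12}.

The main difficulty here is that the convex body changes shape with every row, while the walk can move along only one line. The walk is therefore not stationary. We show that the growth of the body along that line pays for the chance of keeping the row, and that the total growth is controlled by one determinant.

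\section{Overview}

Let $\A_i$ consist of the first $i$ rows of $\A$, and let $\At_i$ be the output after these rows. Logarithms are natural, and $x_+=\max(x,0)$. Define
\[
\bv S_i:=\delta\I+2\epsilon\A_i^T\A_i,\qquad
\Lambda:=\log\frac{\det\bv S_n}{\det\bv S_0},\qquad
\rho:=\min\Big\{\frac1{\epsilon^2},\frac{\sqrt d}{\epsilon}\Big\}.
\]
Note that $\Lambda\le d\log(1+2\epsilon\norm{\A}_2^2/\delta)\le 2dL$. The state of our algorithm is the symmetric matrix
\begin{equation}\label{eq:state}
\X_i=\X_0+\At_i^T\At_i-(1-\epsilon)\A_i^T\A_i .
\end{equation}
We will keep it in the convex set $\K_i:=\{\X:\bv 0\prec\X\prec\bv S_i\}$, which is enough for correctness. To guide it, we choose a parameter $\beta\ge2$ and weight the points of $\K_i$ by
\[
F_i(\X):=\big(\det\X\cdot\det(\bv S_i-\X)\big)^\beta .
\]

Row $i$ lets the state move only in the direction $\bv a_i\bv a_i^T$. This matrix has rank one, so both determinants are affine along any chord of $\K_i$ in that direction. Once the chord is identified with $(0,1)$, the function $F_i$ is proportional to a beta density $\phi$, the same for every chord:
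\[
\psi(z):=\big(4z(1-z)\big)_+^{\beta/2},\qquad \phi(z):=\psi(z)^2\Big/\int_0^1\psi^2\qquad(z\in\mathbb R).
\]
Relative to giving the row weight $1$, dropping it moves the state left by some amount $h>0$. Keeping it lets us land anywhere further right. We drop the row as often as is possible while preserving $\phi$. For $z,y\in(0,1)$, set
\begin{equation}\label{eq:step}
p(z):=\Big(1-\frac{\phi(z-h)}{\phi(z)}\Big)_+,\qquad
q:=\int_{(1-h)/2}^{(1+h)/2}\phi,\qquad
\nu(y):=\frac{(\phi(y)-\phi(y+h))_+}{q}.
\end{equation}
Lemma \ref{lem:step} checks that $\nu$ is a probability density. An \emph{$h$-step from $z$} produces a point $z'$ as follows. With probability $p(z)$ it \emph{jumps} to a fresh sample $z'$ from $\nu$. Otherwise it \emph{slides} to $z'=z-h$. The algorithm, shown in Figure \ref{fig:alg}, takes one such step per row.

\begin{figure}[ht]
\centering
\fbox{\begin{minipage}{6in}
$\At=\textsc{Coupled-Sample}(\A,\epsilon,\delta)$, for $\epsilon\in(0,1)$ and $\delta>0$.
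\begin{enumerate}
\item If $\epsilon\le1/\sqrt d$, set $\beta:=d+1$ and draw $\X_0\in\K_0$ with density proportional to $F_0$.\\
Otherwise set $\beta:=144/\epsilon^2$ and $\X_0:=\delta\I/2$.
\item For $i=1,\dots,n$ (a zero row is dropped and leaves the state unchanged):
\begin{enumerate}
\item Let $x_L:=1/(\bv a_i^T\X_{i-1}^{-1}\bv a_i)$ and $x_U:=1/(\bv a_i^T(\bv S_{i-1}-\X_{i-1})^{-1}\bv a_i)$.
\item Let $h:=1/(x_L+x_U+2\epsilon)$ and $z:=h(x_L+\epsilon)$.
\item Take an $h$-step from $z$ to $z'$, and let $w_i:=1+(z'-z)/h$.
\item If $w_i>0$, append $\sqrt{w_i}\,\bv a_i$ to $\At$.
\item Set $\X_i:=\X_{i-1}+(w_i-1+\epsilon)\bv a_i\bv a_i^T$.
\end{enumerate}
\end{enumerate}
\end{minipage}}
\caption{The coupled sampling algorithm}
\label{fig:alg}
\end{figure}

\begin{theorem}\label{thm:main}
Let $\A$ be any $n\times d$ matrix, $\epsilon\in(0,1)$ and $\delta>0$. Let $N$ be the number of rows kept by $\textsc{Coupled-Sample}(\A,\epsilon,\delta)$.
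\begin{enumerate}
\item With probability one, $\At_i$ is an $(\epsilon,\delta)$-approximation of $\A_i$ for every $i$.
\item We have $\E[N]\le260\rho\Lambda$, and $\Pr[N>260\rho(\Lambda+t)]\le e^{-t}$ for all $t\ge0$. In particular,
\[
\E[N]=\Oh\Big(\min\Big\{\frac d{\epsilon^2},\frac{d^{3/2}}{\epsilon}\Big\}\log\big(1+\epsilon\norm{\A}_2^2/\delta\big)\Big).
\]
\item The algorithm stores $\Oh(d^2)$ numbers. It uses $\Oh(d^3)$ operations to start and $\Oh(d^2)$ expected operations per row.
\end{enumerate}
\end{theorem}

We count exact real operations, including scalar powers and draws of uniform, Gaussian and beta variables. The algorithm need not know $n$ or $\norm{\A}_2$.

Informally, the rate arises as follows. The density $\phi$ has width about $\beta^{-1/2}$, so a typical step jumps with probability about $\sqrt\beta\,h$. Meanwhile the barriers move apart, which raises $\log F$ by at least $4\beta\epsilon h$. Over the whole stream, $\log\int F_i$ grows by only $(2\beta+\frac{d+1}2)\Lambda$. This suggests about $(\beta+d)\Lambda/(\epsilon\sqrt\beta)$ jumps, which is smallest at $\beta\approx d$. Section \ref{sec:analysis} gives the proof.

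A change of basis removes the additive error. The use of an integral determinant below follows \cite{WY22}.

\begin{corollary}\label{cor:mult}
Let $\A\ne\bv 0$, and let $\sigma$ be the least nonzero singular value of any prefix $\A_i$. There is an online algorithm, which does not need to know $\sigma$, that always maintains an $(\epsilon,0)$-approximation and keeps $\Oh(\rho d\log(2\norm{\A}_2/\sigma))$ rows in expectation. If $\A$ has integer entries, the bound also holds with $1$ in place of $\sigma$.
\end{corollary}

\begin{proof}
Give weight $1$ to each row that is outside the span of its predecessors. Let $\bv B_i$ list these rows up to time $i$, padded with zero rows to size $d\times d$. Any other row can be written on arrival as $\bv a_j=\bv B_j^T\bv c_j$, with $\bv c_j$ zero on the padded coordinates. Then $\bv a_j=\bv B_i^T\bv c_j$ for all $i\ge j$. Feed the $\bv c_j$ to \textsc{Coupled-Sample} with $\delta=\epsilon$, and give $\bv a_j$ the weight of $\bv c_j$. If $\bv C_i$ and $\tilde{\bv C}_i$ are the input and output of this instance at time $i$, then
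\[
\A_i^T\A_i=\bv B_i^T(\I+\bv C_i^T\bv C_i)\bv B_i,\qquad
\At_i^T\At_i=\bv B_i^T(\I+\tilde{\bv C}_i^T\tilde{\bv C}_i)\bv B_i .
\]
By Theorem \ref{thm:main}, the middle factors agree to within $1\pm\epsilon$. This proves correctness.

Let $r$ be the rank of $\A$, and let $\bv B,\bv C$ be the final matrices with the padding removed. The nonzero eigenvalues of $\A^T\A$ have product $\det(\I+\bv C^T\bv C)\det(\bv B\bv B^T)$. So the instance has
\[
\Lambda=\log\det(\I+2\bv C^T\bv C)\le r\log(2\norm{\A}_2^2)-\log\det(\bv B\bv B^T).
\]
For integer $\A$ we have $\det(\bv B\bv B^T)\ge1$. In general this determinant is the product, over the rows $\bv a_j$ of $\bv B$, of the squared distance from $\bv a_j$ to the span of the earlier rows. That distance equals $\norm{\A_j\bv u}_2$, where $\bv u$ is a unit vector in the row span of $\A_j$ orthogonal to the earlier rows. It is therefore at least $\sigma$. The expected number of kept rows is at most $r+260\rho\Lambda$, which gives both bounds.
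\end{proof}

\section{Analysis of the Sampling Scheme}\label{sec:analysis}

We first study one step on the unit interval. Throughout we use that $\phi$ and $\psi$ are nonincreasing functions of $|z-1/2|$.

\begin{lemma}\label{lem:step}
Let $\beta\ge2$ and $h>0$.
\begin{enumerate}
\item[(a)] $\nu$ is a probability density, $\nu(y)=\phi(y)p(1-y)/q$, and $\int_0^1p\phi=q$.
\item[(b)] An $h$-step from $z\in(0,1)$ almost surely ends in $(0,1)$, and $z'>z-h$ if it jumps.
\item[(c)] If $z$ has density $\phi$, then so does $z'$.
\item[(d)] $q\ge\frac12\min(1,\sqrt\beta\,h)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f\in\{\phi,\psi,\psi^2\}$, the difference $f(y)-f(y+h)$ is nonnegative for $y\ge(1-h)/2$ and nonpositive for $y\le(1-h)/2$. Hence
\begin{equation}\label{eq:tel}
\int(f(y)-f(y+h))_+\,dy=\int_{(1-h)/2}^{(1+h)/2}f .
\end{equation}
Together with $\phi(y)=\phi(1-y)$, this gives (a).

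If $z\le h$ then $p(z)=1$, so a slide never leaves $(0,1)$. A jump starts at $z<(1+h)/2$ and ends at $z'>(1-h)/2$. This gives (b).

For (c), slides contribute density $\min(\phi(y),\phi(y+h))$ at $y$, and jumps contribute $q\nu(y)$. These add up to $\phi(y)$.

For (d), we have $q=\Pr[|2z-1|\le h]$ when $z$ has density $\phi$. Since $\E[(2z-1)^2]=1/(2\beta+3)$, Chebyshev's inequality gives $q\ge1/2$ for $h\ge\beta^{-1/2}$. The claim for smaller $h$ follows because $q/h$ is nonincreasing in $h$.
\end{proof}

To count jumps, we charge a factor $\theta\ge1$ for each one. For a bounded measurable $g\ge0$ on $(0,1)$, extended by zero, define
\[
(\T_\theta g)(z):=(1-p(z))\,g(z-h)+\theta\,p(z)\int_0^1g\nu .
\]

\begin{lemma}\label{lem:op}
With norms taken on $(0,1)$, and $\norm{\cdot}_\infty$ denoting the supremum,
\begin{align}
\norm{\psi\,\T_\theta g}_2&\le\big(1+20(\theta-1)\sqrt\beta\,h\big)\norm{\psi g}_2&&\text{for }\beta\ge2,\label{eq:two}\\
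\norm{\psi\,\T_\theta g}_\infty&\le\big(1+12\,\theta\sqrt\beta\,h\big)\norm{\psi g}_\infty&&\text{for }\beta\ge4.\label{eq:sup}
\end{align}
\end{lemma}

The loss in \eqref{eq:two} vanishes as $\theta\to1$. This is the source of the improved rate.

\begin{proof}
Since $(1-r^2)_+\le2(1-r)_+$ for $r\ge0$, we have
\begin{equation}\label{eq:p}
\psi(z)p(z)\le2\big(\psi(z)-\psi(z-h)\big)_+ .
\end{equation}

\emph{Proof of \eqref{eq:two}.} Write $\norm{g}_\phi^2=\int g^2\phi$, which is a constant multiple of $\norm{\psi g}_2^2$. Jensen's inequality and Lemma \ref{lem:step}(c) give $\norm{\T_1g}_\phi\le\norm g_\phi$. Lemma \ref{lem:step}(a) and Cauchy--Schwarz give $\int g\nu\le\norm g_\phi\norm p_\phi/q$. As $\T_\theta g=\T_1g+(\theta-1)p\int g\nu$, we obtain
\[
\norm{\T_\theta g}_\phi\le\big(1+(\theta-1)\norm p_\phi^2/q\big)\norm g_\phi .
\]
It remains to show $\norm p_\phi^2/q\le20\sqrt\beta\,h$. If $h\ge\beta^{-1/2}$, this follows from $\norm p_\phi^2\le\int p\phi=q$.

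Suppose $h<\beta^{-1/2}$. By \eqref{eq:p}, $\psi(z)p(z)\le2\int_0^h(\psi'(z-s))_+\,ds$. Minkowski's inequality and symmetry give $\norm{\psi p}_2^2\le2h^2\norm{\psi'}_2^2$, which says that
\[
\norm p_\phi^2\le\frac{h^2}2\int_0^1\frac{(\phi')^2}{\phi}.
\]
The beta integrals $b_k=\int_0^1(z(1-z))^k\,dz$ satisfy $b_{k-1}/b_k=4+2/k$. Using $(1-2z)^2=1-4z(1-z)$, we find
\[
\int_0^1\frac{(\phi')^2}{\phi}=\beta^2\,\frac{b_{\beta-2}-4b_{\beta-1}}{b_\beta}=\frac{4\beta(2\beta+1)}{\beta-1}\le20\beta .
\]
Thus $\norm p_\phi^2\le10\beta h^2$, while $q\ge\sqrt\beta\,h/2$ by Lemma \ref{lem:step}(d).

\emph{Proof of \eqref{eq:sup}.} Scale $g$ so that $g\le1/\psi$, and let $r=\psi(z-h)/\psi(z)$. The sliding term $\psi(z)(1-p(z))g(z-h)$ is zero if $r=0$, and otherwise is at most $\min(1,r^2)/r\le1$.

For the jumping term, put $u=2z-1$. For $\beta\ge4$,
\[
|\psi'(z)|=2\beta|u|(1-u^2)^{\beta/2-1}\le2\beta|u|e^{-(\beta-2)u^2/2}\le\frac{2\beta}{\sqrt{e(\beta-2)}}\le2\sqrt\beta .
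\]
So \eqref{eq:p} gives $\psi p\le4\sqrt\beta\,h$. Next, $(\psi(y)^2-\psi(y+h)^2)_+/\psi(y)\le2(\psi(y)-\psi(y+h))_+$, and so by \eqref{eq:tel},
\[
\int_0^1 g\nu\le\int_0^1\frac\nu\psi\le2\,\frac{\int_0^h(1-u^2)_+^{\beta/2}\,du}{\int_0^h(1-u^2)_+^{\beta}\,du}\le2\sqrt2 .
\]
The last step uses $(1-u^2)_+^{\beta/2}\le(1-u^2/2)_+^\beta$ and rescales $u$ by $\sqrt2$. The jumping term is therefore at most $8\sqrt2\,\theta\sqrt\beta\,h\le12\,\theta\sqrt\beta\,h$.
\end{proof}

We now connect the unit interval to the matrices.

\begin{lemma}\label{lem:chord}
Let $\bv V=\bv a_i\bv a_i^T\ne\bv 0$ and $\X\in\K_{i-1}$. Define $x_L,x_U,h,z$ as in Figure \ref{fig:alg} with $\X_{i-1}=\X$, and let $\bv P(y):=\X+(y/h-x_L)\bv V$.
\begin{enumerate}
\item[(a)] $\bv P(y)\in\K_i$ if and only if $0<y<1$. On this interval, $\sqrt{F_i(\bv P(y))}=c\,\psi(y)$ for some $c>0$. The map $\bv P$ and the numbers $h,c$ depend on $\X$ only through the line $\X+\mathbb R\bv V$.
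\item[(b)] $\bv P(z)=\X+\epsilon\bv V$, and the next state is $\X_i=\bv P(z')$.
\item[(c)] $F_{i-1}(\X)\le e^{-4\beta\epsilon h}F_i(\bv P(z))$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $\bv Y\succ\bv 0$ we have $\det(\bv Y+s\bv V)=(1+s\,\bv a_i^T\bv Y^{-1}\bv a_i)\det\bv Y$, and $\bv Y+s\bv V\succ\bv 0$ exactly when this is positive. Since $\bv S_i=\bv S_{i-1}+2\epsilon\bv V$,
\[
\det\bv P(y)=\frac{y}{hx_L}\det\X,\qquad
\det(\bv S_i-\bv P(y))=\frac{1-y}{hx_U}\det(\bv S_{i-1}-\X).
\]
This proves the first two claims of (a). It also shows that $\bv P(0)$ and $\bv P(1)=\bv P(0)+\bv V/h$ are the endpoints of the chord in which the line meets $\K_i$, which proves the third. Part (b) follows by substitution. For (c), the two formulas at $y=z$ give
\[
\frac{F_{i-1}(\X)}{F_i(\bv P(z))}=\Big(\frac{x_L}{x_L+\epsilon}\cdot\frac{x_U}{x_U+\epsilon}\Big)^\beta
\le\exp\Big(-\frac{\beta\epsilon}{x_L+\epsilon}-\frac{\beta\epsilon}{x_U+\epsilon}\Big)\le e^{-4\beta\epsilon h},
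\]
where we used $1/s+1/t\ge4/(s+t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part 1]
We have $\X_0\in\K_0$. By induction, Lemmas \ref{lem:step}(b) and \ref{lem:chord} give $\X_i\in\K_i$ for all $i$. They also show that $w_i=0$ on a slide and $w_i>0$ on a jump. So the weights are valid and \eqref{eq:state} holds. Finally,
\[
-\delta\I\prec\X_i-\X_0\prec\delta\I+2\epsilon\A_i^T\A_i,
\]
and substituting \eqref{eq:state} gives the claim.
\end{proof}

For the row count, we choose $\theta$ so that the gain in Lemma \ref{lem:chord}(c) cancels the loss in Lemma \ref{lem:op} on every line, however short its chord.

\begin{lemma}\label{lem:moment}
Let $\theta=1+\epsilon\sqrt\beta/10$ if $\epsilon\le1/\sqrt d$, and $\theta=2$ otherwise. Then $\E[\theta^N]\le e^{5\beta\Lambda/4}$.
\end{lemma}

\begin{proof}
For $\X\in\K_i$, run the algorithm on rows $i+1,\dots,n$ from the state $\X_i=\X$, and let $g_i(\X)$ be the expectation of $\theta$ raised to the number of rows it keeps. Then $g_n=1$ and $\E[\theta^N]=\E[g_0(\X_0)]$. Let $G_i=g_i\sqrt{F_i}$ on $\K_i$ and $G_i=0$ elsewhere. If $\bv a_i=\bv 0$, then $G_{i-1}=G_i$.

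Otherwise, fix a line in the direction $\bv V=\bv a_i\bv a_i^T$ that meets $\K_{i-1}$. Take $\bv P,h,c$ from Lemma \ref{lem:chord} and put $g=g_i\circ\bv P$. Each point of $\K_{i-1}$ on the line is $\bv P(z)-\epsilon\bv V$ for some $z\in(0,1)$. Conditioning on one step shows that $g_{i-1}$ equals $(\T_\theta g)(z)$ at that point. Hence, for all $z\in(0,1)$,
\begin{equation}\label{eq:line}
G_i(\bv P(z))=c\,\psi(z)g(z),\qquad
G_{i-1}(\bv P(z)-\epsilon\bv V)\le e^{-2\beta\epsilon h}\,c\,\psi(z)(\T_\theta g)(z).
\end{equation}

\emph{Case $\epsilon\le1/\sqrt d$.} Here $1+20(\theta-1)\sqrt\beta\,h=1+2\beta\epsilon h\le e^{2\beta\epsilon h}$. By \eqref{eq:two} and \eqref{eq:line}, the integral of $G_{i-1}^2$ along the line is at most that of $G_i^2$. The same is trivially true on lines that miss $\K_{i-1}$. Because the stream is fixed, $\bv V$ does not depend on the state, and these parallel lines partition the space of symmetric matrices. Fubini's theorem gives $\int G_{i-1}^2\le\int G_i^2$ for Lebesgue measure on that space.

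Let $Z_i=\int_{\K_i}F_i$. Since $\X_0$ has density $F_0/Z_0$,
\[
\big(\E[\theta^N]\big)^2\le\E[g_0(\X_0)^2]=\frac1{Z_0}\int G_0^2\le\frac1{Z_0}\int G_n^2=\frac{Z_n}{Z_0}.
\]
The map $\bv Y\mapsto\bv S_i^{1/2}\bv Y\bv S_i^{1/2}$ takes $\{\bv 0\prec\bv Y\prec\I\}$ onto $\K_i$. If $s_1,\dots,s_d$ are the eigenvalues of $\bv S_i$, its Jacobian is $\prod_{j\le k}\sqrt{s_js_k}=(\det\bv S_i)^{(d+1)/2}$. So $Z_i$ is $(\det\bv S_i)^{2\beta+(d+1)/2}$ times a constant independent of $i$. With $\beta=d+1$, this gives $Z_n/Z_0=e^{5\beta\Lambda/2}$.

\emph{Case $\epsilon>1/\sqrt d$.} Now $\sqrt\beta=12/\epsilon$, so $1+12\,\theta\sqrt\beta\,h=1+2\beta\epsilon h\le e^{2\beta\epsilon h}$. By \eqref{eq:sup} and \eqref{eq:line}, $\sup G_{i-1}\le\sup G_i$. The same change of variables, with $y(1-y)\le1/4$, shows that $\sup G_n=\det(\bv S_n/2)^\beta$. Since $\X_0=\bv S_0/2$,
\[
\E[\theta^N]\det(\bv S_0/2)^\beta=G_0(\X_0)\le\det(\bv S_n/2)^\beta .
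\]
Thus $\E[\theta^N]\le e^{\beta\Lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part 2]
Let $R=5\beta/(4\log\theta)$. By Lemma \ref{lem:moment}, Jensen's inequality gives $\E[N]\le R\Lambda$, and Markov's inequality gives $\Pr[N>R(\Lambda+t)]\le e^{-5\beta t/4}\le e^{-t}$. If $\epsilon\le1/\sqrt d$, then $\theta<2$, so $\log\theta\ge(\theta-1)/2$ and $R\le25\sqrt{d+1}/\epsilon\le36\rho$. Otherwise $R=180/(\epsilon^2\log2)\le260\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} part 3]
Both $\X_i$ and $\bv S_i-\X_i$ change by a multiple of $\bv a_i\bv a_i^T$ in each step. The Sherman--Morrison formula maintains their inverses in $\Oh(d^2)$ operations per row. It remains to sample $\X_0$ and $\nu$.

For $\X_0$ we use the following fact \cite[Theorem 3.3.1]{Mui82}. Let $\bv G_1,\bv G_2$ be independent $k\times d$ standard Gaussian matrices with $k\ge d$, and let $\bv U^T\bv U$ be the Cholesky factorization of $\bv G_1^T\bv G_1+\bv G_2^T\bv G_2$. Then $\bv Y=\bv U^{-T}\bv G_1^T\bv G_1\bv U^{-1}$ has density proportional to $(\det\bv Y\det(\I-\bv Y))^{(k-d-1)/2}$ on $\bv 0\prec\bv Y\prec\I$. We take $k=3(d+1)$ and $\X_0=\delta\bv Y$.

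For $\nu$ we use rejection sampling. If $h\ge\beta^{-1/2}$, draw $y$ from $\phi$ and accept it with probability $p(1-y)$. By Lemma \ref{lem:step}, a trial succeeds with probability $q\ge1/2$ and the result has density $\nu$. If $h<\beta^{-1/2}$, draw $u,v$ uniformly from $(0,1)$, let $s=\sqrt{1-u^{1/\beta}}$, and accept $y=(1+s)/2-vh$ if $vh<s$. The accepted pair $(y,u)$ is uniform on $\{\psi(y+h)^2<u<\psi(y)^2\}$, so $y$ has density $\nu$. A trial succeeds with probability at least $\Pr[s\ge\beta^{-1/2}]=(1-1/\beta)^\beta\ge1/4$.
\end{proof}

\section{Matching Lower Bound}

The offline lower bound gives at most $\Oh(d^2)$ rows per scale, so it cannot match Theorem \ref{thm:main} for small $\epsilon$. As in \cite{CMP16}, we stream complete graphs of growing weight. We let the weight grow much more slowly, and we make each edge weight random, so that the algorithm cannot compensate for an edge before it arrives.

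\begin{theorem}\label{thm:lower}
Let $d\ge1$, $\epsilon\in(0,1/2]$, $\delta>0$ and $M\ge4\delta/\epsilon$. Suppose that on every matrix $\A$ with $d$ columns and $\norm{\A}_2^2\le M$, an online algorithm outputs an $(\epsilon,\delta)$-approximation with probability at least $1/2$. Then on some such matrix, the expected number of rows it keeps is
\[
\Omega\Big(\min\Big\{\frac d{\epsilon^2},\frac{d^{3/2}}\epsilon\Big\}\log(1+\epsilon M/\delta)\Big).
\]
This holds even if the algorithm is told $n$ and $M$.
\end{theorem}

\begin{proof}
Put $\lambda=\delta/\epsilon$ and $L=\log(1+M/\lambda)>3/2$. Our streams are divided into rounds. Let $\bv H_r$ and $\tilde{\bv H}_r$ be the values of $\A_i^T\A_i$ and $\At_i^T\At_i$ at the end of round $r$. Call the round \emph{good} if the output is then an $(\epsilon,\delta)$-approximation. Each round is good with probability at least $1/2$, because all remaining rows could have been zero. Let
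\[
m:=\min\big(d,\lfloor(200\epsilon)^{-2}\rfloor\big).
\]

\emph{Case $m\le1$.} Here $d=1$ or $1/\epsilon<300$, so $\rho\le300/\epsilon$ and it suffices to force $\Omega(dL/\epsilon)$ rows. Use $k=\lfloor L/(3\epsilon)\rfloor\ge1$ rounds. Round $r$ presents one multiple of each standard basis vector, scaled so that $\bv H_r=\lambda(e^{3\epsilon r}-1)\I\preceq M\I$.

If round $r$ is good, every diagonal entry of $\tilde{\bv H}_r+\lambda\I$ lies in the interval $\lambda e^{3\epsilon r}[1-\epsilon,1+\epsilon]$. This also holds at the start, with $r=0$. These intervals are disjoint, since $(1+\epsilon)/(1-\epsilon)<e^{3\epsilon}$ for $\epsilon\le1/2$. So each diagonal entry changes at least as many times as there are good rounds. A kept row changes only one entry, and hence $\E[N]\ge dk/2\ge dL/(12\epsilon)$.

\emph{Case $m\ge2$.} Take $\lfloor d/m\rfloor$ disjoint cliques of size $m$ on the vertex set $\{1,\dots,d\}$. This graph has $s\ge dm/8$ edges, and its Laplacian has norm $m$. Set
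\[
\gamma:=200\epsilon\sqrt m\le1,\qquad k:=\lfloor L/\gamma\rfloor\ge1,\qquad
\eta_r:=\frac\lambda m\big(e^{\gamma r}-e^{\gamma(r-1)}\big)\ge\frac{\lambda\gamma e^{\gamma r}}{2m}.
\]
In round $r=1,\dots,k$, each edge $\{u,v\}$ arrives once, as the row $\sqrt{\eta_r\xi_{r,uv}}\,(\bv e_u-\bv e_v)$. The $\xi_{r,uv}$ are independent and uniform on $[0,1]$. For every outcome, $\norm{\bv H_r}_2\le\lambda(e^{\gamma r}-1)\le M$.

Let $\bv D_r=\tilde{\bv H}_r-\bv H_r$. If round $r$ is good, then
\[
\norm{\bv D_r}_2\le\epsilon\norm{\bv H_r}_2+\delta\le\delta e^{\gamma r}\le\frac{2m\epsilon\eta_r}{\gamma}=\frac{\sqrt m\,\eta_r}{100}.
\]
Summing over the edges,
\[
\sum_{\{u,v\}}\bv D_r(u,v)^2\le\frac d2\norm{\bv D_r}_2^2\le\frac{dm\,\eta_r^2}{20000}\le\frac{s\,\eta_r^2}{2500}.
\]
So in a good round, at most $256s/2500<s/8$ edges have $|\bv D_r(u,v)|>\eta_r/16$.

Call an edge \emph{lucky} in round $r$ if $|\bv D_{r-1}(u,v)+\eta_r\xi_{r,uv}|\le\eta_r/16$. Since $\xi_{r,uv}$ is independent of $\bv D_{r-1}$, this has probability at most $1/8$. No other row of the round affects the entry $(u,v)$. Thus if the edge is dropped, $\bv D_r(u,v)=\bv D_{r-1}(u,v)+\eta_r\xi_{r,uv}$. It follows that in a good round, at least $7s/8$ edges are kept or lucky.

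The expected number of rows kept in round $r$ is therefore at least $\frac12\cdot\frac{7s}8-\frac s8\ge\frac s4$. Summing over rounds,
\[
\E[N]\ge\frac{ks}4\ge\frac L{2\gamma}\cdot\frac{dm}{32}=\Omega\Big(\frac{d\sqrt m\,L}{\epsilon}\Big).
\]
As $\sqrt m=\Omega(\min(\sqrt d,1/\epsilon))$, this is $\Omega(\rho dL)$. Some fixed choice of the $\xi_{r,uv}$ achieves at least the average.
\end{proof}

The hypothesis $M\ge4\delta/\epsilon$ only excludes the case where the additive error dominates, and that case follows as well. If $8\delta\le M<4\delta/\epsilon$ and $M$ is known, the optimal count is $\Theta(\min\{d(M/\delta)^2,\ d^{3/2}M/\delta\})$. For the lower bound, increase $\epsilon$ to $4\delta/M$ and apply Theorem \ref{thm:lower}. For the upper bound, apply Theorem \ref{thm:main} with parameters $\delta/(2M)$ and $\delta/2$.

\section{Lower Bound for Adaptive Streams}

The first case of Lemma \ref{lem:moment} uses that the next row does not depend on the state. We now show that some such assumption is needed. The adversary is the classical one from vector balancing \cite{Spe77}, which always plays orthogonally to the current error.

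\begin{theorem}\label{thm:adaptive}
Let $d\ge2$, $\epsilon\in(0,1/6]$, $\delta>0$ and $M\ge\delta/\epsilon$. An adversary that sees the past weights can generate a stream with $\norm{\A}_2^2\le M$ such that any run that maintains an $(\epsilon,\delta)$-approximation of every prefix keeps $\Omega(d\log(1+\epsilon M/\delta)/\epsilon^2)$ rows. In particular, every correct deterministic algorithm keeps this many rows on some fixed stream.
\end{theorem}

\begin{proof}
First let $d=2$. For a symmetric matrix $\bv D$, let $\pi(\bv D)=(D_{11}-D_{22},\,2D_{12})\in\mathbb R^2$. The length of $\pi(\bv D)$ is the difference between the eigenvalues of $\bv D$, so it is at most $2\norm{\bv D}_2$. For $\bv u=(\cos\alpha,\sin\alpha)$ we have $\pi(\bv u\bv u^T)=(\cos2\alpha,\sin2\alpha)$, which can be any unit vector.

Let $\lambda=\delta/\epsilon$ and $k=\lfloor1/(32\epsilon^2)\rfloor\ge1$. The adversary plays $\lfloor\log_2(1+M/\lambda)\rfloor$ rounds. Round $r$ has $k$ rows, each of squared length $\eta_r=2^{r-1}\lambda/k$. The total squared length after round $r$ is $(2^r-1)\lambda\le M$.

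Let $\bv D$ denote the current error $\At_i^T\At_i-\A_i^T\A_i$. The adversary picks the direction $\bv u$ of the next row so that $\pi(\bv u\bv u^T)$ is orthogonal to $\pi(\bv D)$. If this row gets weight $w$, then $\norm{\pi(\bv D)}_2^2$ grows by exactly $(w-1)^2\eta_r^2$. So this quantity never decreases, and each dropped row adds $\eta_r^2$ to it.

Correctness after round $r$ requires $\norm{\bv D}_2\le\epsilon(2^r-1)\lambda+\delta=2^r\delta$. The number of rows dropped in that round is therefore at most
\[
(2^{r+1}\delta/\eta_r)^2=16\epsilon^2k^2\le k/2 .
\]
At least $k/2$ rows are kept in each round, which proves the case $d=2$. For larger $d$, repeat the construction on $\lfloor d/2\rfloor$ disjoint pairs of coordinates. Against a deterministic algorithm, the whole stream can be computed beforehand.
\end{proof}

\section{Future Work}

Like \textsc{Online-BSS}, our algorithm stores dense $d\times d$ matrices. For $\epsilon\le1/\sqrt d$ this is no more than the worst-case size of the output. Still, leverage score sampling can use less working memory when rows are sparse, and we do not know whether the $d^{3/2}/\epsilon$ rate is achievable for graph streams with memory nearly linear in $d$.

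Our lower bounds, like the proof in \cite{CMP16}, use the fact that weights are permanent. One could instead make only the choice of rows permanent and let the weights be revised. Determining the optimal row count in that model is a separate question, which we leave open.

\end{document}
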